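\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Act}{\widetilde{\mathcal{A}}}
\newcommand{\Bct}{\widetilde{\mathcal{B}}}
\newcommand{\Tct}{\widetilde{\mathcal{T}}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Om}{\Omega}
\newcommand{\Omt}{\widetilde{\Omega}}
\newcommand{\Ome}{\Omega_{\epsilon}}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\nat}{\natural}
\newcommand{\bb}{\overline{b}}
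\newcommand{\hotimes}{\mathbin{\hat{\otimes}}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\cqfd}{\hfill\rule{1ex}{1ex}\medskip}

\begin{document}

\begin{center}
{\Large A SHORT CONSTRUCTION OF THE\\[2mm] BIVARIANT CHERN CHARACTER}
\vskip 0.8cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm

\begin{abstract}
We give a short proof of Perrot's theorem that strongly $\te$-summable families of spectral triples have an additive, homotopy invariant and functorial Chern character in bivariant entire cyclic cohomology. The cocycle is the same as his. We add to the curvature a noncommuting variable, which marks the point where a cyclic product of heat kernels is cut open. The partial trace with values in the $X$-complex then becomes a true trace, and the cocycle and transgression formulas reduce to the classical calculation for the JLO cocycle. No algebra cochains are needed. The Goodwillie map is bounded by counting monomials.
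\end{abstract}

\vskip 0.5cm
\noindent{\bf Keywords:} JLO cocycle, $X$-complex, entire cyclic cohomology.

\section{Introduction}

A spectral triple $(\Ac,\Hc,D)$ is $\te$-summable when $e^{-sD^2}$ is trace-class for all $s>0$. Connes attached to such a triple a class in entire cyclic cohomology \cite{C}, which is represented by the heat kernel formula of Jaffe, Lesniewski and Osterwalder \cite{JLO}. Perrot extended this formula to families of spectral triples over a second algebra $\Bc$, within Meyer's theory for complete bornological algebras \cite{Me}. His main result \cite[Theorem 7.3]{P1} is that
\begin{equation}
\ch:\Psi^{\te}_*(\Ac,\Bct)\to HE_*(\Ac,\Bc)\ ,\qquad \ch(\Ec,\rho,D)=[\chi\circ\gamma]\ ,
\end{equation}
is well defined on strongly $\te$-summable bimodules, and is additive, homotopy invariant and functorial. Here
$$
X(\Tc\Ac)\stackrel{\gamma}{\longrightarrow}\Ome\Tc\Ac\stackrel{\chi}{\longrightarrow}X(\Tc\Bc)
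$$
are a Goodwillie map and a bivariant JLO cochain.

The proof in \cite{P1} rests on Quillen's algebra cochains \cite{Q}. It uses the completed bar coalgebra, a bicomodule over it, a cotrace and convolution products. The two components of $\chi$ are checked separately, and the check is repeated for homotopies. The same formalism underlies the account in \cite{P2} and the multivariant reformulation in \cite{P3}. Rodsphon's exposition \cite{R} also uses it, for the simpler cocycle with values in the de Rham--Karoubi complex. For smooth fibrations, with values in forms on the base, see Benameur and Carey \cite{BC}.

We prove the same theorem for the same cocycle $\chi\circ\gamma$ without this formalism. There are two steps.

\vskip 2mm
\noindent a) The map $\gamma$ is a geometric series $\sum\phi^k$. One operator identity shows that it is a chain map. To bound it, we observe that $\phi^k$ turns a monomial of weight $N$ into at most $N^k$ monomials. The entire bornology divides this number by $k!$, and the sum $e^N$ is absorbed by a rescaling.

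\vskip 2mm
\noindent b) A term of the JLO formula is a product of operators placed around a circle. Its partial trace in $\Bc$ depends on where the circle is cut, and this is the source of the difficulty in the bivariant case. We record the cut by a letter $u$. The partial trace becomes cyclic, the boundary $\bb$ of the $X$-complex is induced by the derivation $dy\mapsto[y,u]$, and $\chi$ turns out to be the ordinary JLO cochain for the curvature
$$
F=D^2-dD-u\ .
$$
The usual JLO calculation then gives both cocycle identities and the transgression at once.

\vskip 2mm
Several ingredients are borrowed. The formulas for $\gamma$ and $\chi$, and the use of forms on $[0,1]$ for homotopies, are Perrot's. The contraction in step a) comes from the connections of Cuntz and Quillen \cite{CQ}. The series is an instance of the perturbation lemma, which Khalkhali applied to entire cyclic cohomology \cite{K}. The JLO calculation is that of Getzler and Szenes \cite{GeS}, and Gorokhovsky carried it out for curved algebras \cite{Go}. The free variable $u$ and the derivation $dy\mapsto[y,u]$ belong to the extended de Rham complex of Ginzburg and Schedler \cite{GS1,GS2}. What we add is the identification of $\chi$ as a JLO cochain in such an extended algebra, and the counting argument.

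Section \ref{sent} fixes notation, and section \ref{sgood} deals with $\gamma$. Section \ref{sbim} recalls the bimodules and spells out the rules for heat kernels under which \cite{P1} works. Section \ref{scut} deals with $\chi$, and the theorem is stated and proved in section \ref{sbiv}. No result of \cite{P1} is used; we refer to that paper only to match definitions. Algebras are over $\cc$. Commutators, derivations, tensor products and cyclic permutations carry the Koszul signs.

\section{Entire cyclic cohomology}\label{sent}

The material of this section is standard \cite{CQ,Me}. Let $\Ac$ be a complete bornological algebra and $\Act$ its unitalization. For a subset $S$ we write $\St=S\cup\{1\}$. The universal forms $\Om\Ac$ carry the anticommuting differentials
$$
b(\om\,da)=(-)^{|\om|}[\om,a]\ ,\qquad
B(a_0da_1\ldots da_n)=\sum_{i=0}^n(-)^{ni}da_i\ldots da_nda_0\ldots da_{i-1}\ .
$$
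They extend to the completion $\Ome\Ac$ of $\Om\Ac$ for the bornology generated by the sets $\bigcup_n[n/2]!\,\St(dS)^n$, with $S\subset\Ac$ small. The $X$-complex is $X(\Ac)=\Ac\oplus\Om^1\Ac_\nat$, where $\Om^1\Ac_\nat$ is the completed quotient of $\Om^1\Ac$ by commutators. Its boundary is $\partial=\nat d+\bb$, where $\nat d$ acts on the first summand and $\bb(\nat\, a_0da_1)=[a_0,a_1]$ on the second.

Let $T\Ac$ be the algebraic non-unital tensor algebra. When it is in use, we write its product by juxtaposition and the product of $\Ac$ by a dot. Put $\om(a,a')=a\cdot a'-aa'$. The complex $X(T\Ac)$ is $T\Ac\oplus(\Tt\Ac\otimes\Ac)$, and it is spanned by the elements
\begin{equation}\label{gen}
x=a_0\,\om(a_1,a_2)\ldots\om(a_{2m-1},a_{2m})\ ,\qquad \nat\,x\,da_{2m+1}\ ,
\end{equation}
where $a_0$ may be absent. The \emph{analytic bornology} is generated by the sets of all elements (\ref{gen}) whose entries $a_i$ lie in a given small set. The completion $\Tc\Ac$ of $T\Ac$ is a complete bornological algebra, and the completion of $X(T\Ac)$ is $X(\Tc\Ac)$. By definition, $HE_*(\Ac,\Bc)$ is the homology of the complex of bounded maps $X(\Tc\Ac)\to X(\Tc\Bc)$, with differential $f\mapsto\partial f-(-)^{|f|}f\partial$.

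A bounded homomorphism $\varphi$ induces a bounded homomorphism $\varphi_*$ of analytic tensor algebras, and $\ch(\varphi)$ is the class of $X(\varphi_*)$. More generally, a bounded unital homomorphism $\psi:\Bct\to\Bct'$ induces $\psi_*:\Tct\Bc\to\Tct\Bc'$. This is bounded because it sends $\om(b_1,b_2)$ to $\om(b'_1,b'_2)$, where $b'_i$ is the component of $\psi(b_i)$ in $\Bc'$. Dropping scalar terms gives a chain map $X(\psi_*)$, with class $\ch(\psi)\in HE_0(\Bc,\Bc')$.

\section{The Goodwillie map}\label{sgood}

Write $T=T\Ac$. The unitalized algebra of algebraic forms $\Omt T$ is free on $\Ac\oplus d\Ac$. We can therefore define $h:\Om^nT\to\Om^{n+1}T$ by $h=0$ on $T$ and
$$
h(x\,da\,\om)=x\,da\,d\om\qquad (x\in\Tt,\ a\in\Ac,\ \om\in\Omt T)\ .
$$
Let $\pi:\Om T\to X(T)$ be the projection, and $j$ its section given by $j(x)=x$ and $j(\nat\,x\,da)=x\,da$. The operator $\phi=hB$ preserves the length of a word in $\Ac\oplus d\Ac$ and raises its degree by two. It is thus locally nilpotent, and we set
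\begin{equation}
\gamma=(1-\phi)^{-1}j=\sum_{k\ge0}\phi^kj\ :\ X(T)\to\Om T\ .
\end{equation}

\begin{proposition}\label{pgamma}
The map $\gamma$ extends to a bounded chain map $X(\Tc\Ac)\to\Ome\Tc\Ac$, natural in $\Ac$.
\end{proposition}

\pf i) \emph{Chain map.} We first check that
\begin{equation}\label{contr}
1+bh+hb=j\pi\ .
\end{equation}
This is clear in degree zero. In degree one, $hb=0$ and
$$
(1+bh)(x\,da\,y)=x\,da\,y-[x\,da,y]=yx\,da\ .
$$
For $\eta\in\Om^nT$ with $n\ge1$, and $y\in T$, the definition of $h$ gives
$$
h(\eta\,dy)=h(\eta)\,dy\ ,\qquad h[\eta,y]=[h\eta,y]-(-)^n\eta\,dy\ .
$$
Hence $(bh+hb)(\eta\,dy)=-\eta\,dy$, which proves (\ref{contr}). It follows that
$$
(1-\phi)(b+B)=b+(1+hb)B=b(1-\phi)+j\pi B\ .
$$
Now $bj=j\bb$, and $\pi B\gamma=\nat d$ since $\pi B$ only sees degree zero. Composing on the right with $\gamma$ gives $(1-\phi)(b+B)\gamma=j\partial$, that is, $(b+B)\gamma=\gamma\partial$.

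ii) \emph{Boundedness.} Fix a small set $S\subset\Ac$. Let $W$ be the set of nonempty products
$$
w=c\,\om_1\ldots\om_m\,c'\ ,\qquad m\ge0\ ,\quad \om_i\in\om(S,S)\ ,\quad c,c'\in\St\cup S\cdot S\ .
$$
It is small in $\Tc\Ac$, because multiplication is bounded. So the disked hull $Z$ of $\bigcup_n[n/2]!\,\widetilde W(dW)^n$ is small in $\Ome\Tc\Ac$. Call $w_0dw_1\ldots dw_n\in\widetilde W(dW)^n$ a \emph{monomial}. Its \emph{weight} counts $3$ for each factor $\om_i$ and $1$ for each factor $c,c'\neq1$, in chosen factorizations of the $w_i$. Since
$$
d\om(a,a')=d(a\cdot a')-da\,a'-a\,da'\ ,
$$
the Leibniz rule expands $dw$, for $w$ of weight $N$, into $N$ terms $\pm w'\,dc\,w''$. Here $c\in S\cup S\cdot S$ and $w',w''\in\widetilde W$, and the total weight is at most $N$. The operator $h$ replaces such a term by $\pm w'\,dc\,dw''$. Moreover
$$
\phi(w_0dw_1\ldots dw_n)=\sum_i\pm\,h(dw_i)\,dw_{i+1}\ldots dw_{i-1}\ .
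$$
So $\phi$ sends a monomial of weight at most $N$ to a signed sum of at most $N$ monomials of weight at most $N$.

Let $\xi$ be an element (\ref{gen}) with $\ell$ entries, all in $S$. Then $j\xi$ is a monomial of degree $0$ or $1$ and of weight at most $2\ell$. Thus $\phi^kj\xi$ is a signed sum of at most $(2\ell)^k$ monomials, each of which lies in $Z/k!$. Summing over $k$ gives $\gamma(\xi)\in e^{2\ell}Z$. By multilinearity, $\gamma(\xi)\in Z$ whenever the entries of $\xi$ lie in $e^{-2}S$. As $S$ is arbitrary, $\gamma$ is bounded, and it extends to the completion as a chain map. It is natural because $h$, $B$ and $j$ are. \cqfd

Our $h$ is the connection chosen in \cite[\S4]{P1}, and (\ref{contr}) reads $j(\nat\,x\,dy)=x\,dy+b(x\phi(y))$ in degree one. So $\gamma$ is exactly the map defined there.

\section{Families of spectral triples}\label{sbim}

\subsection{Bimodules and partial traces}

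An even \emph{unbounded $\Ac$-$\Bct$-bimodule} $(\Ec,\rho,D)$ consists of:
\begin{itemize}
\item a module $\Ec=\Hc\hotimes\Bct$, where $\Hc$ is a $\zz_2$-graded complete bornological space;
\item a bounded homomorphism $\rho$ from $\Ac$ to the even part of $\End_{\Bct}(\Ec)$;
\item an odd, densely defined, $\Bct$-linear operator $D$, with bounded commutators $[D,\rho(a)]$ and bounded heat kernel $e^{-sD^2}$ for $s\ge0$.
\end{itemize}
For an odd bimodule, $\Bct$ is tensored with the Clifford algebra $C_1=\cc\oplus\cc\varepsilon$. We denote the parity by $\nu$. We write $a$ for $\rho(a)$, and let $1\in\Act$ act as the identity. A \emph{differentiable homotopy} is a bimodule over $\Bct\hotimes C^\infty[0,1]$.

To treat bimodules and homotopies together, let $(\Lambda,d_t)$ be $(\cc,0)$ in the first case and the de Rham algebra of $[0,1]$ in the second. Let $\Omt_\delta\Bc$ be the unitalized completion of $\Om\Bc$ for the bornology generated by the sets $\bigcup_n\St(dS)^n/[n/2]!$. Put
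$$
\Om=\Omt_\delta\Bc\hotimes\Lambda\ ,\qquad d=d_{\Bc}+d_t\ .
$$
Operators are extended to $\Hc\hotimes\Om$. Let $\Lc$ be the DG algebra of bounded $\Om$-linear endomorphisms of this module, and $\ell^1=\Hc\hotimes\Hom(\Hc,\Om)$ the $\Lc$-bimodule of trace-class endomorphisms. The partial supertrace $\tau:\ell^1\to\Om$ sends $e\otimes f$ to $\pm f(e)$. In the odd case, $\Om$ is tensored with $C_1$ in these definitions, and $\tau$ is followed by the odd trace $1\mapsto0$, $\varepsilon\mapsto\sqrt{2i}$. So $\tau$ has parity $\nu$.

We only need the components of $\tau$ in $X(\Bc)\hotimes\Lambda$,
$$
\tau_0:\ell^1\to\Bc\hotimes\Lambda\ ,\qquad\tau_1:\ell^1\to\Om^1\Bc_\nat\hotimes\Lambda\ .
$$
For $v\in\ell^1$ and $y\in\Lc$ they satisfy
\begin{gather}
\tau_1[v,y]=0\ ,\qquad \nat d\,\tau_0[v,y]=0\ ,\label{t1}\\
(-)^\nu\tau_0(dv)=d_t\tau_0(v)\ ,\qquad(-)^\nu\tau_1(dv)=\nat d\,\tau_0(v)+d_t\tau_1(v)\ ,\label{t2}\\
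(-)^\nu\,\bb\,\tau_1(v\,d_{\Bc}y)=(-)^{|v|}\tau_0[v,y]\qquad\text{if }y\in\End(\Ec)\ .\label{t3}
\end{gather}
These are the usual identities for matrices. Indeed, take $v=e\otimes f$ and expand $y(e)=\sum e_i\otimes\beta_i$. Up to Koszul signs, $\tau(vy)=\sum f(e_i)\beta_i$, $\tau(yv)=\sum\beta_if(e_i)$, $\tau(v\,d_{\Bc}y)=\sum f(e_i)\,d_{\Bc}\beta_i$ and $\tau(dv)=d(f(e))$. The identities follow because $\Lambda$ is graded commutative.

\subsection{Heat products and $\te$-summability}

Let $\Wc$ be the algebra obtained from the algebraic forms $\Omt\Ac$ by freely adjoining an odd letter $D$ and even letters $dD$ and $G$. A word containing $G$ exactly $k\ge1$ times denotes a \emph{heat product}. Its value at time $s$ is found by replacing the letters $G$ by $e^{-s_1D^2},\ldots,e^{-s_kD^2}$ and integrating over $s_1+\ldots+s_k=s$, $s_i\ge0$. For instance,
$$
(GaG)_s=\int_0^s e^{-rD^2}a\,e^{-(s-r)D^2}\,dr\ .
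$$
Products of such words correspond to convolution in $s$. We write $\tau_i(w)$ for $\tau_i$ of the value of $w$ at time $1$. Put
$$
\nabla a=da-[D,a]\ ,\qquad K_0=\sum_{k\ge0}(G\,dD)^kG\ ,
$$
$$
U(a_1,\ldots,a_n)=K_0\nabla a_1K_0\ldots\nabla a_nK_0\ .
$$
The values $U_s$ are the components of the Duhamel series denoted by $e^{-s\Dc^2}$ in \cite{P1}. Written in components, \cite[Definition 6.3]{P1} gives the following condition.

\begin{definition}\label{dweak}
The triple $(\Ec,\rho,D)$ is \emph{weakly $\te$-summable} if $\ell^1\to\Lc$ is injective, the series $U_s$ converge, and for every small $S\subset\Act$ the set
$$
V_s(S)=\bigcup_{n\ge0}[n/2]!\,U_s(S,\ldots,S)\qquad(n\text{ arguments})
$$
is small in $\Lc$ for $s\ge0$ and in $\ell^1$ for $s>0$.
\end{definition}

There is no functional calculus on a general bornological module, so one has to say what it means for $e^{-sD^2}$ to be the heat kernel of $D$ and to act as a regulator. In \cite{P1} this meaning is left implicit in the calculations. We state the rules used there, and regard them as part of the definition.

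\vskip 2mm
\noindent{\bf (H1)} The operators $e^{-sD^2}$ form a semigroup commuting with $D$, and the heat equation holds in its integrated form, Duhamel's formula. That is, within heat products,
\begin{equation}\label{duh}
[D,G]=0\ ,\qquad[a,G]=G[D^2,a]G\ ,\qquad dG=-G\,d(D^2)\,G\ .
\end{equation}

\noindent{\bf (H2)} The heat products that occur are trace-class at positive times. Within them, $D$ and its differential are handled as elements of $\Lc$, so that the Leibniz rule and (\ref{t1})--(\ref{t3}) apply. Time integrals converge in the space of bounded maps containing their integrands, and commute with $d$ and $\tau$.
\vskip 2mm

Rule (H1) is used in \cite[Proposition 6.4]{P1} to commute the superconnection with its heat kernel. Rule (H2) is needed there to define the cochain $\mu$, and is used in the proof of \cite[Proposition 6.5]{P1}. We shall evaluate only the terms of the series $U$, their products, and words derived from these by one differential or commutator. Boundedness of $[D,a]$ itself will not be used.

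We take the last formula in (\ref{duh}) as the definition of $dG$, which makes $d$ a derivation of $\Wc$. We write $\equiv$ for congruence modulo the first two relations.

Two consequences will be used repeatedly. First, by (\ref{t1}) and the symmetry of the simplex, $\tau_1$ and $\nat d\,\tau_0$ are invariant under cyclic permutations of a word. Second, let $w\mapsto w'$ be the derivation with $G'=G^2$ which kills the other letters. Doubling the $i$-th $G$ multiplies the integrand by $s_i$, and $\sum s_i=1$ at time $1$. Hence
\begin{equation}\label{unit}
\tau_0(w')=\tau_0(w)\ ,\qquad\tau_1(w')=\tau_1(w)\ .
\end{equation}

\section{Cuts and superconnections}\label{scut}

Throughout this section $(\Ec,\rho,D)$ is a weakly $\te$-summable bimodule or homotopy.

\subsection{The map $\chi$}

For $\alpha=a_0da_1\ldots da_n$, with $a_0\in\Act$, put
\begin{equation}\label{mu}
\mu(\alpha)=\sum_{i=0}^n(-)^{i(n-i)}\,U(a_{i+1},\ldots,a_n)\,a_0\,U(a_1,\ldots,a_i)
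\end{equation}
and $\chi=(\tau_0+\tau_1)\mu$. At time $1$, (\ref{mu}) is the cochain $\mu\nat$ of \cite[\S6.4]{P1}. The signs $(-)^{n(i+1)}$ and $(-)^{n-i}$ coming from the cotrace and the convolution product there multiply to $(-)^{i(n-i)}$. So $\chi$ is Perrot's map.

\begin{lemma}\label{lbound}
$\chi$ is a bounded map $\Ome\Ac\to X(\Bc)\hotimes\Lambda$ of parity $\nu$.
\end{lemma}

\pf The value of $\mu$ at time $1$ is the integral over $s\in[0,1]$ of the sum (\ref{mu}), with its two factors $U$ taken at times $s$ and $1-s$. There are $n+1\le2^n$ terms. The quotient $[n/2]!/([i/2]!\,[(n-i)/2]!)$ is a trinomial coefficient, hence at most $3^{[n/2]}\le2^n$. So the integrand sends $\bigcup_n[n/2]!\,\St(dS)^n$ into the disked hull of
$$
V_s(4S)\,\rho(\St)\,V_{1-s}(4S)\ .
$$
This set is small in $\ell^1$, because $s$ or $1-s$ is positive. The integrand is therefore a bounded map $\Ome\Ac\to\ell^1$, and so is its integral. Finally, $\mu$ is even and $\tau$ has parity $\nu$. \cqfd

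\subsection{Marking the cut}

Freely adjoin to $\Wc$ an even letter $u$, with $du=0$ and $u'=0$. For words $w,p,q$ without $u$, define
\begin{equation}\label{bracket}
\br{w}=\tau_1(w)\ ,\qquad\br{p\,u\,q}=(-)^{|p||q|}\tau_0(qp)\ ,
\end{equation}
and let $\br{\ }$ vanish on words containing $u$ more than once. The second formula rotates a word until $u$ comes first, and then erases $u$. Thus \emph{$\br{\ }$ is invariant under cyclic permutations}, although $\tau_0$ is not. It also respects $\equiv$, and $\br{w'}=\br{w}$ by (\ref{unit}).

Since $\Lambda$ vanishes in degrees above one, $\br{\ }$ kills every word with three or more letters of the form $da$, $dD$, $u$. From now on we work modulo such words. They form an ideal which is stable under all the derivations we use.

Let $\iota$ be the odd derivation which kills $a$, $D$, $G$, $u$ and satisfies
$$
\iota(da)=[a,u]\ ,\qquad\iota(dD)=[D,u]\ .
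$$
It is well defined because $a\mapsto[a,u]$ is a derivation. Extend the notation $\nabla a$ by putting
$$
\nabla=d+\iota-[D,\ \cdot\ ]\ .
$$

\begin{lemma}\label{lclosed}
Let $w$ be a sum of words, and $w_0$ the part of $w$ without $u$. Then
$$
(-)^\nu\br{\nabla w}=(\bb+d_t)\br{w}+\nat d\,\tau_0(w_0)\ .
$$
\end{lemma}

\pf Cyclicity gives $\br{[D,w]}=0$, and (\ref{t2}) gives
$$
(-)^\nu\br{dw}=d_t\br{w}+\nat d\,\tau_0(w_0)\ .
$$
It remains to show that $(-)^\nu\br{\iota w}=\bb\br{w}$. Both sides vanish on words containing $u$, so let $w$ be a word without $u$. For each occurrence in $w$ of a letter $dy$, with $y=a$ or $y=D$, rotate $w$ into the form $v\,dy$, absorbing the sign into $v$. The trace $\tau_1$ only sees terms in which exactly one of these letters contributes $d_{\Bc}y$. Summing over the occurrences, we get
$$
\br{w}=\sum\tau_1(v\,d_{\Bc}y)\ ,\qquad
\br{\iota w}=\sum(-)^{|v|}\br{v\,[y,u]}=\sum(-)^{|v|}\tau_0[v,y]\ .
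$$
Now apply (\ref{t3}). \cqfd

\subsection{The JLO calculation}

Put $N=dD+u$ and
$$
F=D^2-N\ ,\qquad K=(1-GN)^{-1}G=G+GNG+GNGNG\ .
$$
Thus $K$ is the Duhamel series of $e^{-sF}$. The element $F$ is the curvature of $\nabla$, in the sense that
\begin{equation}\label{curv}
\begin{aligned}
\nabla^2a&=[a,u]-[dD,a]+[D^2,a]=[F,a]\ ,\\
\nabla F&=d(D^2)-[D,u]+[D,dD]+[D,u]=0\ .
\end{aligned}
\end{equation}

\begin{lemma}\label{lK}
One has $\nabla K\equiv0$, \ $[a,K]\equiv K[F,a]K$ \ and \ $K'\equiv K^2$.
\end{lemma}

\pf Let $\delta$ be a derivation such that $\delta G\equiv GzG$ for some $z$. Differentiating $K=G(1+NK)$ gives
$$
(1-GN)\,\delta K=\delta G\,(1+NK)+G\,\delta N\,K\equiv G(z+\delta N)K\ ,
$$
so that $\delta K\equiv K(z+\delta N)K$. Apply this to $\nabla$, to $[a,\ \cdot\ ]$ and to $w\mapsto w'$. In these cases $z$ is $-\nabla(D^2)$, $[D^2,a]$ and $1$, so $z+\delta N$ is $-\nabla F=0$, $[F,a]$ and $1$. \cqfd

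\begin{proposition}\label{pchi}
One has $\chi\circ(b+B)=(-)^\nu(\partial+d_t)\circ\chi$.
\end{proposition}

\pf For $\alpha=a_0da_1\ldots da_n$, consider the JLO word
$$
w=w(\alpha)=a_0K\nabla a_1K\ldots\nabla a_nK\ .
$$
We compute $\br{\nabla w}$ in two ways.

i) Up to terms of higher order in $u$, one has $K=K_0+K_0uK_0$. The parts of $w$ of order $0$ and $1$ in $u$ are therefore
$$
w_0=a_0U(a_1,\ldots,a_n)\ ,\qquad
w_1=\sum_{i=0}^na_0U(a_1,\ldots,a_i)\,u\,U(a_{i+1},\ldots,a_n)\ .
$$
By (\ref{mu}) and (\ref{bracket}), $\br{w_1}=\tau_0\mu(\alpha)$. Since $K_0'\equiv K_0^2$, erasing $u$ from $w_1$ gives $w_0'$, so the terms of $\mu(\alpha)$ are cyclic permutations of those of $w_0'$. With (\ref{unit}), this shows that $\tau_1\mu(\alpha)=\tau_1(w_0)$ and $\nat d\,\tau_0\mu(\alpha)=\nat d\,\tau_0(w_0)$. Hence
\begin{equation}\label{jlo}
\chi(\alpha)=\br{w(\alpha)}\ ,
\end{equation}
and lemma \ref{lclosed} becomes $\br{\nabla w}=(-)^\nu(\partial+d_t)\chi(\alpha)$.

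ii) Put $v=\nabla a_0K\nabla a_1K\ldots\nabla a_nK$. By (\ref{curv}) and lemma \ref{lK},
$$
\nabla w\equiv v+\sum_{i=1}^n(-)^{i-1}a_0K\ldots\nabla a_{i-1}\,[a_i,K]\,\nabla a_{i+1}\ldots\nabla a_nK\ ,
$$
where the term $i=1$ begins with $a_0[a_1,K]$ and the term $i=n$ ends with $[a_n,K]$. Expand the commutators, and combine neighbouring terms using $\nabla(a_ia_{i+1})=\nabla a_i\,a_{i+1}+a_i\nabla a_{i+1}$. In the last term, move $a_n$ to the front by cyclicity. The sum over $i$ becomes the image under $w$ of
\begin{multline*}
a_0a_1da_2\ldots da_n+\sum_{i=1}^{n-1}(-)^ia_0da_1\ldots d(a_ia_{i+1})\ldots da_n\\
+(-)^na_na_0da_1\ldots da_{n-1}\ ,
\end{multline*}
which is $b\alpha$. By (\ref{jlo}), it contributes $\chi(b\alpha)$. For the remaining term, use $K'\equiv K^2$ and rotate each word so that it starts in the middle of the doubled $K$:
$$
\br{v}=\br{v'}=\sum_{i=0}^n(-)^{ni}\br{K\nabla a_iK\ldots\nabla a_nK\nabla a_0K\ldots\nabla a_{i-1}K}=\chi(B\alpha)\ .
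$$
Thus $\br{\nabla w}=\chi((b+B)\alpha)$. Comparing with i) proves the identity on algebraic forms, and it extends to $\Ome\Ac$ by lemma \ref{lbound}. \cqfd

For $\Lambda=\cc$, this says that $\chi$ is a cocycle in $\Hom(\Ome\Ac,X(\Bc))$. For a homotopy, it contains the transgression formula.

\begin{proposition}\label{phom}
The cocycles $\chi$ at the two ends of a weakly $\te$-summable homotopy are cohomologous.
\end{proposition}

\pf Let $\chi$ be the map attached to the homotopy. The two cocycles are $\ev_0\chi$ and $\ev_1\chi$. Define a bounded map $I:X(\Bc)\hotimes\Lambda\to X(\Bc)$ by $I(\xi\otimes f)=0$ and $I(\xi\otimes f\,dt)=(-)^{|\xi|}\xi\int_0^1f\,dt$. Then $\ev_1-\ev_0=\partial I+I(\partial+d_t)$, so proposition \ref{pchi} gives
$$
\ev_1\chi-\ev_0\chi=\partial(I\chi)+(-)^\nu(I\chi)(b+B)\ .
$$
This is the coboundary of $I\chi$. \cqfd

\section{The bivariant Chern character}\label{sbiv}

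Let $E=(\Ec,\rho,D)$ be an unbounded $\Ac$-$\Bct$-bimodule. We recall its lift from \cite[\S7]{P1}. Identify $\Tct\Bc$ with the even analytic forms over $\Bc$, by sending $b_0\om(b_1,b_2)\ldots\om(b_{2m-1},b_{2m})$ to $b_0db_1\ldots db_{2m}$. An operator $y$ on $\Ec$ then acts on $\widehat\Ec=\Hc\hotimes\Tct\Bc$ by the Fedosov formula
\begin{equation}\label{fed}
\widehat y\,\xi=y\,\xi-(-)^{|y|}dy\,d\xi\ .
\end{equation}
The linear map $a\mapsto\widehat{\rho(a)}$ extends to a homomorphism $\rho_*$ on $T\Ac$. The \emph{lift} of $E$ is $\widehat E=(\widehat\Ec,\rho_*,\widehat D)$.

\begin{definition}
The bimodule $E$ is \emph{strongly $\te$-summable} if $\rho_*$ extends to a bounded homomorphism on $\Tc\Ac$ and $\widehat E$ is weakly $\te$-summable over the pair $(\Tc\Ac,\Tct\Bc)$. Such bimodules form a semigroup $\Psi^\te_*(\Ac,\Bct)$ under direct sum. Two of them are \emph{homotopic} if their lifts are joined by a weakly $\te$-summable differentiable homotopy.
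\end{definition}

For a bounded homomorphism $\varphi:\Ac'\to\Ac$, the bimodule $\varphi\cdot E$ is obtained by replacing $\rho$ with $\rho\varphi$. For a bounded unital homomorphism $\psi:\Bct\to\Bct'$, the bimodule $E\cdot\psi$ is obtained by extension of scalars. Heat kernels and their representatives in $\ell^1$ are carried along by these operations, and the estimates of definition \ref{dweak} are preserved. (The injectivity condition in that definition serves only to make the representatives unique.)

\begin{theorem}[Perrot]
Let $\Ac$ and $\Bc$ be complete bornological algebras. For $E\in\Psi^\te_*(\Ac,\Bct)$, the composite $\chi(\widehat E)\circ\gamma$ is a bounded chain map $X(\Tc\Ac)\to X(\Tc\Bc)$ of the same parity as $E$. The resulting map
$$
\ch:\Psi^\te_*(\Ac,\Bct)\to HE_*(\Ac,\Bc)\ ,\qquad\ch(E)=[\chi(\widehat E)\circ\gamma]\ ,\qquad *=0,1\ ,
$$
is additive and invariant under differentiable homotopies. It is functorial in both variables:
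$$
\ch(\varphi\cdot E)=\ch(\varphi)\cdot\ch(E)\ ,\qquad\ch(E\cdot\psi)=\ch(E)\cdot\ch(\psi)\ .
$$
\end{theorem}

\pf Apply section \ref{scut} to $\widehat E$, with $\Tc\Ac$ and $\Tc\Bc$ in place of $\Ac$ and $\Bc$. By lemma \ref{lbound} and proposition \ref{pchi}, $\chi(\widehat E)$ is a bounded cocycle with the parity of $E$. By proposition \ref{phom}, its class is homotopy invariant. Proposition \ref{pgamma} transfers both properties to $\chi(\widehat E)\circ\gamma$.

The heat products of a direct sum are block diagonal, so $\chi$ and $\ch$ are additive.

The lift of $\varphi\cdot E$ is $\varphi_*\cdot\widehat E$. Formula (\ref{mu}) and the naturality of $\gamma$ then give
$$
\chi(\widehat{\varphi\cdot E})\circ\gamma=\chi(\widehat E)\circ\Ome(\varphi_*)\circ\gamma=\chi(\widehat E)\circ\gamma\circ X(\varphi_*)\ .
$$
Formula (\ref{fed}) commutes with extension of scalars, so the lift of $E\cdot\psi$ is $\widehat E\cdot\psi_*$. Extension of scalars also commutes with products, with $d$, with time integrals and with $\tau$. Hence $\chi(\widehat{E\cdot\psi})=X(\psi_*)\circ\chi(\widehat E)$, and we conclude by composing with $\gamma$. \cqfd

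\end{document}
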